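\documentclass[reqno, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\cosmash}{\diamond}
\newcommand{\mus}[2]{(#1\;\,#2)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\SH}{{\rm (SH)}}
\newcommand{\SSH}{{\rm (SSH)}}
\newcommand{\NH}{{\rm (NH)}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Categories of interest are algebraically coherent]{A short proof that categories of interest\\ are algebraically coherent}
\author{Claude}
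\date{Autonomous unpublished manuscript}

\begin{abstract}
Cigoli, Gray and Van der Linden proved that every \emph{category of interest} in the sense of Orzech is algebraically coherent. We give an elementary proof which starts from the definitions and rests on two short lemmas about subalgebras. We also derive the principal consequences of algebraic coherence in a semi-abelian category from one lemma about pushouts. These include the Three Subobjects Lemma, which we obtain from a formula for the ternary commutator of arbitrary subobjects.
\end{abstract}


\maketitle

\section{Introduction}
The purpose of this note is to give a simpler proof of the theorem of Cigoli, Gray and Van der Linden~\cite{CGV} that \emph{every category of interest in the sense of Orzech is algebraically coherent}. This is the result through which their theory applies to rings, to associative, Leibniz and Poisson algebras, and to many other varieties.

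The proof in~\cite[Section~4]{CGV}, the only one we know in this generality, has four stages. Protomodularity reduces the problem to kernel functors. A semidirect product construction then identifies the points over $B$ with the algebras of an auxiliary variety, which has unary operations indexed by the elements of $B$. Next, the words of that variety are brought into a normal form. Finally, the normal form is applied to the elements of a coproduct.

We work inside a single algebra $A$ with a subalgebra $B$. We check that the join of two $B$-invariant subalgebras is $B$-invariant, and that for a $B$-invariant subalgebra~$J$ every element of $J\join B$ is a sum $x+b$. The theorem follows for all change-of-base functors at once. None of the four stages is needed, nor any result on internal actions or protomodular categories.

The identities we use are those behind the normal form in~\cite{CGV}, and that article also characterises algebraic coherence by the restriction of actions to joins. Closest in method is the recent proof by Garc\'ia-Mart\'inez, Gray, Hoefnagel, Van der Linden and Vienne that equationally linear Heyting semilattices are algebraically coherent~\cite[Section~4]{ELHS}. For that variety, which is not a category of interest, they likewise show that the elements of a join which stay in it under the action form a subalgebra, and then describe the ambient algebra explicitly. Related ideas occur in Cappelletti's treatment of lattice-ordered abelian groups~\cite{Cappelletti} and in the action cores of~\cite{Logoi}.

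Section~\ref{Section COI} contains the whole proof of the main result, Theorem~\ref{Main}. The remaining two sections are independent of it, and shorten the proofs of the principal consequences of algebraic coherence found in~\cite{CGV}. Section~\ref{Section Consequences} treats the \emph{Smith is Huq} condition and its strong version, normality of Higgins commutators, and strong protomodularity (Theorem~\ref{Consequences}). Section~\ref{Section Ternary} decomposes the ternary commutator of arbitrary subobjects (Theorem~\ref{Ternary}), which gives the \emph{Three Subobjects Lemma} (Corollary~\ref{3SO}). We do not revisit the other results of~\cite{CGV}, such as those on topological algebras.

\section{Categories of interest}\label{Section COI}
A \defn{point} over an object $B$ of a finitely complete category $\C$ is a triple $(A,p,s)$ with $p\colon A\to B$, $s\colon B\to A$ and $ps=1_B$. With the morphisms commuting with $p$ and $s$, these form a category $\Pt_B(\C)$. Pulling back along $f\colon X\to B$ gives a functor $f^*\colon \Pt_B(\C)\to\Pt_X(\C)$, which always preserves finite limits. The category $\C$ is \defn{algebraically coherent}~\cite{CGV} when every $f^*$ also preserves jointly strongly epimorphic pairs. In the presence of pullbacks, these are the cospans which do not factor through a proper subobject of their codomain.

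When $\C$ is a variety, the subobjects of $(A,p,s)$ are the subalgebras of $A$ which contain $s(B)$, and the image of a morphism of points is such a subalgebra. So \emph{a cospan of points is jointly strongly epimorphic precisely when its two images generate the codomain as an algebra}.

\begin{definition}[\cite{Orzech}]
A \defn{category of interest} is a variety whose operations are those of a group $(0,-,+)$, not necessarily abelian, together with a set $\Omega_1'$ of unary operations and a set $\Omega_2'$ of binary operations, which we call \defn{products}. The opposite $(x,y)\mapsto y*x$ of a product $*$ is required to be a product, and for all $\omega\in\Omega_1'$ and $*$, $\star\in\Omega_2'$ the following identities must hold:
\begin{gather}
\omega(x+y)=\omega(x)+\omega(y),\qquad (x+y)*z=x*z+y*z,\label{add}\\
\omega(x*y)=\omega(x)*y,\label{unary}\\
z+x*y-z=x*y,\label{central}\\
(x*y)\star z=w(t_1,\dots,t_n).\label{assoc}
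\end{gather}
In~\eqref{assoc}, $w$ is a word depending on $*$ and $\star$, and each $t_i$ has the form $x*_i(y\star_i z)$ or $y*_i(x\star_i z)$ for some products $*_i$ and $\star_i$. Further identities are allowed.
\end{definition}

By passing to opposites we see that products are additive in both variables.

Fix an algebra $A$ in a category of interest, and a subalgebra $B\leq A$. We call a subalgebra $J\leq A$ \defn{$B$-invariant} when
\[
b+x-b\in J\qquad\text{and}\qquad x*b\in J
\]
for all $x\in J$, $b\in B$ and $*\in\Omega_2'$. Then also $b*x\in J$.

\begin{lemma}\label{Join}
If $H$ and $L$ are $B$-invariant, then so is $J=H\join L$.
\end{lemma}
\begin{proof}
Let $E=H\cup L\cup\{x*y\mid x,y\in J,\ *\in\Omega_2'\}$. The subgroup generated by $E$ lies in $J$, so it is closed under products. It is closed under each $\omega\in\Omega_1'$, because $\omega$ is additive and $\omega(E)\subseteq E$ by~\eqref{unary}. Hence this subgroup is $J$. Conjugation by $b\in B$ maps $E$ into $E$, by the hypothesis and~\eqref{central}, and therefore maps $J$ into $J$.

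Now let $S=\{x\in J\mid \text{$x\star b\in J$ for all $b\in B$ and $\star\in\Omega_2'$}\}$. This set contains $H$ and $L$. It is a subgroup by~\eqref{add} and is closed under each $\omega$ by~\eqref{unary}. If $x$, $y\in S$, then all elements $x*_i(y\star_i b)$ and $y*_i(x\star_i b)$ lie in $J$, so that $x*y\in S$ by~\eqref{assoc}. Thus $S$ is a subalgebra, and $S=J$.
\end{proof}

\begin{lemma}\label{Sum}
If $J$ is $B$-invariant, then $J\join B=\{x+b\mid x\in J,\ b\in B\}$.
\end{lemma}
\begin{proof}
The set on the right lies between $J\cup B$ and $J\join B$. It is a subalgebra, since for $x$, $y\in J$ and $b$, $c\in B$ we have, with $d=b-c$,
\begin{align*}
(x+b)-(y+c)&=\bigl(x+(d-y-d)\bigr)+d,\\
\omega(x+b)&=\omega(x)+\omega(b),\\
(x+b)*(y+c)&=(x*y+x*c+b*y)+b*c.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{Main}
Orzech's categories of interest are algebraically coherent.
\end{theorem}
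\begin{proof}
Let $(u_1,u_2)$ be a jointly strongly epimorphic pair in $\Pt_B(\C)$ with codomain $(A,p,s)$, and identify $B$ with $s(B)$. The images $A_1$ and $A_2$ of $u_1$ and $u_2$ contain~$B$ and generate $A$. The kernel $K_i$ of the restriction of $p$ to $A_i$ is $B$-invariant, because $B\leq A_i$. By Lemma~\ref{Join}, so is $J=K_1\join K_2$.

Writing $a\in A_i$ as $(a-p(a))+p(a)$ shows that $A_i\leq K_i\join B$, whence $A=J\join B$. By Lemma~\ref{Sum}, every $a\in A$ is a sum $x+b$ with $x\in J$ and $b\in B$. Applying $p$ gives $b=p(a)$, so that
\[
a-p(a)\in J\qquad\text{for all $a\in A$.}
\]

Given $f\colon X\to B$, the pullback of $A$ along $f$ is $\{(t,a)\in X\times A\mid f(t)=p(a)\}$. The image of $f^*(u_i)$ contains $\{0\}\times K_i$ and all pairs $(t,f(t))$. So the subalgebra generated by the two images contains $\{0\}\times J$, and hence every element
\[
(t,a)=(0,a-p(a))+(t,f(t))
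\]
of the pullback. Thus $(f^*(u_1),f^*(u_2))$ is jointly strongly epimorphic.
\end{proof}

\begin{remark}
Conjugation is treated separately in Lemma~\ref{Join} because no axiom rewrites $b+\omega(x)-b$ in terms of conjugates of $x$. The generating set $E$ makes such a rule unnecessary.
\end{remark}

\section{Consequences of algebraic coherence}\label{Section Consequences}
From now on $\C$ is any algebraically coherent semi-abelian category.

\subsection{Images and commutators.}
We write $f(S)$ for the regular image of a subobject $S$ along a morphism $f$, and use three basic properties of semi-abelian categories~\cite{BB,JMT}.
\begin{itemize}
\item[(S1)] Images preserve joins, and $f(f^{-1}(T)\meet S)=T\meet f(S)$.
\item[(S2)] The domain of a split epimorphism is the join of its kernel and its section.
\item[(S3)] A regular epimorphism is the cokernel of its kernel, and it maps normal subobjects to normal subobjects.
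\end{itemize}

The \defn{co-smash product} $K\cosmash L$ is the kernel of the canonical morphism $K+L\to K\times L$. For $K$, $L\leq X$, the \defn{Higgins commutator} $[K,L]$ is the image of $K\cosmash L$ along $K+L\to X$; see~\cite{MM}. We write $L^K$ for the normal closure of $L$ in $K\join L$. When $X=K+L$, this is the kernel of $\mus{1}{0}\colon K+L\to K$, since that morphism is the cokernel of $L\to K+L$. For any $f\colon X\to Y$ we have
\begin{equation}\label{images}
f([K,L])=[f(K),f(L)]\qquad\text{and}\qquad f(L^K)=f(L)^{f(K)}.
\end{equation}
The first equality holds because, in any semi-abelian category, $\cosmash$ preserves regular epimorphisms in each variable~\cite[Lemma~5.11]{MM}. The second holds because both images and inverse images along the regular epimorphism $K\join L\to f(K)\join f(L)$ preserve normality.

\subsection{Pushouts of points.}
Let $(A,p,s)$ and $(C,q,t)$ be points over $B$, with kernels $H$ and $N$. Their coproduct in $\Pt_B(\C)$ is the pushout $D=A+_BC$. It has retractions
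\[
r_A=\mus{1}{sq}\colon D\to A\qquad\text{and}\qquad r_C=\mus{tp}{1}\colon D\to C,
\]
so we may view $H$ and $N$ as subobjects of $D$.

The next lemma is our only use of algebraic coherence. Its second equality is known: it appears in the proof of~\cite[Proposition~4.1]{CM}, and is an instance of the preservation of Higgins commutators by coherent functors~\cite{CGV}. The first is the analogous instance of the preservation of normal closures.

\begin{lemma}\label{Pushout}
In $D$ we have $\Ker(r_A)=N^H$ and $\Ker(r_A)\meet\Ker(r_C)=[H,N]$.
\end{lemma}
\begin{proof}
Coproduct injections are jointly strongly epimorphic. By change of base along $0\to B$, the image of $e\colon H+N\to D$ is therefore the kernel of $pr_A\colon D\to B$. Both left hand sides lie in this kernel, so by (S1) each is the image of its inverse image along $e$. Up to the inclusions $H\leq A$ and $N\leq C$ we have $r_Ae=\mus{1}{0}$ and $r_Ce=\mus{0}{1}$. Hence these inverse images are $N^H$ and $[H,N]$, computed in $H+N$, and~\eqref{images} concludes the proof.
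\end{proof}

\subsection{Four conditions.}
Say that $u\colon A\to Z$ and $v\colon C\to Z$ with $us=vt$ \defn{commute over $B$} when $\mus{u}{v}\colon D\to Z$ factors through $\langle r_A,r_C\rangle\colon D\to A\times_BC$. For $B=0$ this is Huq commutativity in $\C$, and for a cospan in $\Pt_B(\C)$ it is Huq commutativity in that category. Equivalence relations $(R,r_1,r_2)$ and $(S,s_1,s_2)$ on~$X$ are points over $X$ via $r_2$, $s_1$ and the diagonals. They commute in the sense of Smith when $r_1$ and $s_2$ commute over $X$. Their \defn{normalisations} are the subobjects $r_1(\Ker(r_2))$ and $s_2(\Ker(s_1))$ of $X$. We consider the following conditions~\cite{BB,CGV-NH,MFV}.
\begin{itemize}
\item \SH: two equivalence relations commute whenever their normalisations do.
\item \SSH: a cospan in $\Pt_B(\C)$ commutes whenever its restriction to the kernels does.
\item \NH: if $K$ and $L$ are normal in $X$, then so is $[K,L]$.
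\item \defn{Strong protomodularity}: if a morphism of points $C\to A$ restricts to a normal monomorphism $N\to H$ between the kernels, then $N$ is normal in~$A$.
\end{itemize}

\begin{theorem}[\cite{CGV}]\label{Consequences}
The category $\C$ satisfies \SH, \SSH\ and \NH, and it is strongly protomodular.
\end{theorem}
\begin{proof}
The image of $\langle r_A,r_C\rangle$ contains the kernel $N$ and the section $\langle 1,tp\rangle$ of the projection $A\times_BC\to A$. So $\langle r_A,r_C\rangle$ is a regular epimorphism by (S2), and its kernel is $[H,N]$ by Lemma~\ref{Pushout}. By (S3) and~\eqref{images}, $u$ and $v$ commute over $B$ if and only if $[u(H),v(N)]=0$. This criterion, together with its case $B=0$, gives both \SH\ and \SSH.

For normal subobjects $K$ and $L$ of $X$, let $R$ and $S$ be the kernel pairs of $X\to X/K$ and $X\to X/L$, viewed as points as above. The split epimorphism $\mus{r_1}{s_2}\colon R+_XS\to X$ maps the normal subobject $[H,N]$ onto $[K,L]$. Now (S3) gives \NH.

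Finally, let a morphism of points $v\colon C\to A$ restrict to a normal monomorphism $N\to H$. The split epimorphism $\mus{1}{v}\colon D\to A$ maps $\Ker(r_A)=N^H$ onto $v(N)^H=v(N)$, which is therefore normal in $A$.
\end{proof}

\section{The ternary commutator}\label{Section Ternary}
The \defn{ternary co-smash product} $K\cosmash L\cosmash M$ is the intersection of the kernels of the three morphisms from $K+L+M$ to $K+L$, $K+M$ and $L+M$ which send one summand to zero. For $K$, $L$, $M\leq X$, its image in $X$ is the \defn{ternary commutator} $[K,L,M]$; see~\cite{HV}. It is symmetric in its three entries.

The Three Subobjects Lemma is Theorem~7.1 of~\cite{CGV}. Berger and Bourn~\cite{BeBo} obtained the case $K=L=M=X$ under a weaker hypothesis, and Simeu and Van der Linden~\cite{SV} extended the result to $n$ normal subobjects. The first step of our proof, the reduction to the object $W$ below, is taken from~\cite{CGV}. There it is followed by an expansion into eight iterated co-smash products, which are estimated by means of \SH, \NH\ and the calculus of higher commutators. Instead, we compute $W$ exactly by using Lemma~\ref{Pushout} again.

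\begin{lemma}\label{Kernel}
Let $\pi\colon P\to L$ be a retraction onto a subobject $L\leq P$, and let $Q$ be any object. As a subobject of $P+Q$, the kernel of $\pi\cosmash 1_Q\colon P\cosmash Q\to L\cosmash Q$ is $[\Ker(\pi),Q^L]$.
\end{lemma}
\begin{proof}
The points $\pi\colon P\to L$ and $\mus{1}{0}\colon L+Q\to L$ have kernels $\Ker(\pi)$ and $Q^L$. Their pushout is $P+Q$, with retractions $\mus{1_P}{0}$ and $\pi+1_Q$. By Lemma~\ref{Pushout},
\[
[\Ker(\pi),Q^L]=\Ker\mus{1_P}{0}\meet\Ker(\pi+1_Q).
\]
Since $\mus{0}{1_Q}\colon P+Q\to Q$ factors through $\pi+1_Q$, the right hand side is equal to $(P\cosmash Q)\meet\Ker(\pi+1_Q)=\Ker(\pi\cosmash 1_Q)$.
\end{proof}

\begin{theorem}\label{Ternary}
For arbitrary subobjects $K$, $L$ and $M$ of an object $X$ in an algebraically coherent semi-abelian category,
\[
[K,L,M]=\bigl[[K,L],(M^K)^L\bigr]\join\bigl[[K,M],L^M\bigr].
\]
\end{theorem}
\begin{proof}
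By (S1) and~\eqref{images} it suffices to treat $X=K+L+M$. This is the pushout of the points $K+L$ and $K+M$ over $K$, whose kernels are $P=L^K$ and $Q=M^K$. If $g\colon X\to L+M$ sends $K$ to zero, then Lemma~\ref{Pushout} gives
\[
[K,L,M]=\Ker(g)\meet[P,Q].
\]
The morphism $g$ restricts to retractions $\pi\colon P\to L$ and $\rho\colon Q\to M$, with kernels $[K,L]$ and $[K,M]$. The morphism $e\colon P+Q\to X$ induced by the inclusions satisfies $ge=\pi+\rho$, so (S1) yields
\[
[K,L,M]=e(W),\qquad\text{where}\qquad W=\Ker(\pi\cosmash\rho)\leq P\cosmash Q.
\]

Now $\pi\cosmash\rho=(1_L\cosmash\rho)(\pi\cosmash 1_Q)$, and $\pi\cosmash 1_Q$ is a retraction onto $L\cosmash Q$. It therefore restricts to a retraction of $W$ onto $\Ker(1_L\cosmash\rho)$, with kernel $\Ker(\pi\cosmash 1_Q)$. By (S2) and Lemma~\ref{Kernel}, applied to $\pi$ and to $\rho$, we have
\[
W=\Ker(\pi\cosmash 1_Q)\join\Ker(1_L\cosmash\rho)=[\Ker(\pi),Q^L]\join[\Ker(\rho),L^M]
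\]
in $P+Q$. Taking images along $e$ gives the formula.
\end{proof}

\begin{corollary}[Three Subobjects Lemma]\label{3SO}
If $L$ and $M$ are normal in $X$ and $K\leq X$ is arbitrary, then
\[
[[L,M],K]\leq[K,L,M]=[[K,L],M]\join[[M,K],L].
\]
\end{corollary}
\begin{proof}
Here $(M^K)^L=M$ and $L^M=L$, which gives the equality. Applied to $(L,M,K)$, the theorem gives $[[L,M],K]\leq[[L,M],(K^L)^M]\leq[L,M,K]$, and the inequality follows by symmetry.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeBo}
C.~Berger and D.~Bourn, \emph{Central reflections and nilpotency in exact Mal'tsev categories}, J.~Homotopy Relat. Struct. \textbf{12} (2017), 765--835.

\bibitem{BB}
F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Math. Appl., vol.~566, Kluwer, 2004.

\bibitem{Logoi}
D.~Bourn, A.~S. Cigoli, J.~R.~A. Gray and T.~Van~der Linden, \emph{Algebraic logoi}, arXiv:2112.08829.

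\bibitem{Cappelletti}
A.~Cappelletti, \emph{Categorical-algebraic properties of lattice-ordered groups}, arXiv:2310.09264.

\bibitem{CGV}
A.~S. Cigoli, J.~R.~A. Gray and T.~Van~der Linden, \emph{Algebraically coherent categories}, Theory Appl. Categ. \textbf{30} (2015), no.~54, 1864--1905; arXiv:1409.4219.

\bibitem{CGV-NH}
A.~S. Cigoli, J.~R.~A. Gray and T.~Van~der Linden, \emph{On the normality of Higgins commutators}, J.~Pure Appl. Algebra \textbf{219} (2015), 897--912.

\bibitem{CM}
A.~S. Cigoli and A.~Montoli, \emph{Characteristic subobjects in semi-abelian categories}, arXiv:1311.5494.

\bibitem{ELHS}
X.~Garc\'ia-Mart\'inez, J.~R.~A. Gray, M.~A. Hoefnagel, T.~Van~der Linden and C.~Vienne, \emph{Observations on the variety of equationally linear Heyting semilattices}, arXiv:2609.24325.

\bibitem{HV}
M.~Hartl and T.~Van~der Linden, \emph{The ternary commutator obstruction for internal crossed modules}, Adv. Math. \textbf{232} (2013), 571--607.

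\bibitem{JMT}
G.~Janelidze, L.~M\'arki and W.~Tholen, \emph{Semi-abelian categories}, J.~Pure Appl. Algebra \textbf{168} (2002), 367--386.

\bibitem{MM}
S.~Mantovani and G.~Metere, \emph{Normalities and commutators}, J.~Algebra \textbf{324} (2010), 2568--2588.

\bibitem{MFV}
N.~Martins-Ferreira and T.~Van~der Linden, \emph{Further remarks on the ``Smith is Huq'' condition}, Appl. Categ. Structures \textbf{23} (2015), 527--541.

\bibitem{Orzech}
G.~Orzech, \emph{Obstruction theory in algebraic categories I, II}, J.~Pure Appl. Algebra \textbf{2} (1972), 287--314, 315--340.

\bibitem{SV}
C.~S. Simeu and T.~Van~der Linden, \emph{On the ``three subobjects lemma'' and its higher-order generalisations}, arXiv:1904.00161.

\end{thebibliography}

\end{document}
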